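\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A.\arabic{lemmaA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\bar\Phi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Minimax Sample Size of High Dimensional\\ Two-Sample Tests for Arbitrary Signals in Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we determine how many observations are needed to distinguish two $d$-dimensional distributions at total variation distance $\eps$, when each is the law of an arbitrary signal of norm at most $r$ observed in Gaussian noise. We propose a permutation test that compares the two samples on weighted votes of balls. It uses only inter-point distances and needs no knowledge of $r$ or of the noise covariance. For $r\to\infty$ with $r=o(d^{2/5})$, we prove that the minimax sample size is $d\exp\{C+z_\eps\sqrt V+o(\sqrt V)\}$, where $C$ and $V$ are the capacity and the dispersion of the Gaussian channel, and $z_\eps$ is the upper $\eps$-quantile of the standard normal distribution. Above this threshold, the power of our test tends to one. Below it, no test has worst-case power asymptotically higher than its level. As a consequence, testing is no easier than density estimation in this regime. The formula extends to $r=O(\sqrt d)$ for tests that must tolerate a vanishing fraction of outliers. Without outliers it breaks down for strong signals, where the logarithm of the minimax sample size is $2C/3+O(d)$.
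\end{abstract}

\section{Introduction}

Suppose that we observe independent samples $X_1,\ldots,X_n$ from $F$ and $Y_1,\ldots,Y_m$ from $G$, two distributions on $\R^d$, and we want to test $H_0:F=G$. Put $N=\min\{n,m\}$. Tests based on spanning trees \citep{FR79}, averages of distances \citep{BF04}, kernels \citep{Gr12} and ball divergence \citep{Pan18} are consistent against general alternatives when $d$ is fixed. In high dimension, the basic question is how fast $N$ must grow with $d$ for a general test to remain consistent. \citet{GS23} and \citet{YZ23} studied this question for kernel statistics and related the answer to the first moment in which $F$ and $G$ differ. \citet{BG25} proved that a permutation test based on the ball divergence $\Theta^2(F,G)$ is consistent whenever $N\Theta^2(F,G)\to\infty$, and that this rate is minimax optimal when separation is measured by $\Theta^2$. However, $\Theta^2$ can be extremely small for distributions that are nearly singular. To compare different tests, one needs a measure of separation that is not tied to any of them, and the natural choice is the total variation distance. Minimax rates in strong metrics are known for smooth densities \citep[see, e.g.,][]{APS18}, but there the dimension is fixed.

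\citet{BG25} also examined the sample size needed in a parametric example, where a normal mean shift is hidden among $d$ noise coordinates. We study its nonparametric version, in which the shift is replaced by a random signal with an arbitrary distribution on a ball of radius $r$. Estimation of such Gaussian mixtures has a large literature \citep[see, e.g.,][]{SG20,DWYZ23,JPW23}, which mostly keeps the dimension or the number of components fixed. \citet{GGNP20} obtained rates of the form $e^{O(d)}n^{-1/2}$ for Gaussian-smoothed empirical measures. For testing, \citet{DKS17} proved a lower bound of order $d$ for separating a normal distribution from a two-component mixture. The work closest to ours in spirit is that of \citet{RBO22}. They showed that channel capacity is the threshold at which the random centers of a mixture become harder to estimate than from labeled data. As far as we know, the minimax sample size for testing has not been determined, even to the first order in its exponent, when $r$ grows with $d$.

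In this article, we determine it to the second order. For instance, if $r\to\infty$ and $r=o(d^{1/3})$, the sample size needed to detect a total variation distance $\eps$ is
\[
d\,\exp\big\{r^2/2+z_\eps r+o(r)\big\},
\]
where $z_\eps$ is the upper $\eps$-quantile of the standard normal distribution. It is attained by one permutation test, which does not depend on $r$, $\eps$ or the noise covariance. The same sample size suffices to estimate $F$ to within about $\eps$. This is in contrast with the smooth and the discrete two-sample problems, where testing needs far fewer observations than estimation \citep{APS18,Batu13,CDVV14}. We also show that the advantage of testing returns for strong signals, and that a vanishing fraction of outliers removes it again.

The article is organized as follows. Section 2 describes the test. In Section 3, we find its power, prove the matching lower bound, and compare the result with the guarantee available for ball divergence. Section 4 treats strong signals, with and without outliers. Section 5 discusses what remains open. The proofs are given in the Appendix. Throughout, $K$ denotes an absolute constant that may change from line to line, $\Q$ is the upper tail of the standard normal distribution, and $\TV(F,G)=\sup_B|F(B)-G(B)|$.

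\section{The proposed test based on votes of balls}

Ball divergence compares $F$ and $G$ on one ball at a time. We let several balls act together. For $M\ge1$, let $\mathcal A_M$ be the class of all sets
\[
A=\Big\{x\in\R^d:\ \sum_{j=1}^M w_j\one\{x\in\mathbb B_j\}>w_0\Big\},
\]
where $\mathbb B_1,\ldots,\mathbb B_M$ are closed Euclidean balls and $w_0,\ldots,w_M$ are real numbers. We call $A$ a vote of $M$ balls. Define
\[
\Delta_M(F,G)=\sup_{A\in\mathcal A_M}|F(A)-G(A)|\qquad\text{and}\qquad T_{n,m}=\Delta_M(F_n,G_m),
\]
where $F_n$ and $G_m$ are the empirical distributions. The class $\mathcal A_M$ is invariant under isometries, so $T_{n,m}$ is a function of the inter-point distances. For a level $\alpha\in(0,1)$, let $c_{1-\alpha}$ be the $(1-\alpha)$-quantile of the values of $T_{n,m}$ over all permutations of the pooled sample. We reject $H_0$ if $T_{n,m}>c_{1-\alpha}$. This test has level $\alpha$ for every $F=G$. Permutation tests of this Kolmogorov--Smirnov type go back to \citet{Bi69}, and the next lemma is standard.

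\begin{lemma}\label{cutoff}
Let $\rho=\{Md\log(2M)/N\}^{1/2}$. For all $F$ and $G$, we have $\E|T_{n,m}-\Delta_M(F,G)|\le K\rho$, and $c_{1-\alpha}\le K\rho/\alpha$ with probability one.
\end{lemma}

From now on, for $N\ge3d$, our test uses
\begin{equation}\label{M}
M=\max\Big\{1,\Big\lfloor \frac{N/d}{\log^2(N/d)}\Big\rfloor\Big\}.
\end{equation}
Then $\rho\to0$ whenever $N/d\to\infty$. So, the power tends to one uniformly over any class of alternatives on which $\Delta_M$ stays bounded away from zero. We do not know how to compute $T_{n,m}$ efficiently. Our interest in it is that it attains the statistical limit.

\section{Behavior of the test when the sample sizes grow with the dimension}

We assume that $F$ and $G$ are the distributions of
\begin{equation}\label{model}
\mu+\Sigma^{1/2}(S+Z)\qquad\text{and}\qquad\mu+\Sigma^{1/2}(S'+Z).
\end{equation}
Here $\mu\in\R^d$ and the positive definite matrix $\Sigma$ are unknown, and $Z\sim\mathcal N_d(0,I)$ is independent of the signals $S$ and $S'$. The signals satisfy $\|S\|\le r$ and $\|S'\|\le r$, and are otherwise arbitrary. For $0<\eps<1$, let $\mathcal F(r,\eps)$ be the class of such pairs with $\TV(F,G)\ge\eps$. We call the case $\mu=0$, $\Sigma=I$ the standard model and denote the corresponding subclass by $\mathcal F_0(r,\eps)$. Put
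\[
s=\frac{r^2}{d},\qquad C=\frac d2\log(1+s),\qquad V=\frac{r^2(1+s/2)}{(1+s)^2},\qquad v=\sqrt V .
\]
So, $s$ is the signal-to-noise ratio per coordinate. The quantities $C$ and $V$ are the capacity and the dispersion of $d$ uses of the Gaussian channel \citep{Ha09,PPV10}. Limits are taken as $d\to\infty$ with $\alpha$, $\eps$ and $t$ fixed, under the following assumption.
\begin{itemize}
\item[(A)] The radius $r=r_d$ tends to infinity, at any rate such that $r^2=O(d)$.
\end{itemize}
Note that $v\asymp r$ under (A).

\subsection{Power of the proposed test}

We first find how many balls are needed to see a given total variation distance.

\begin{prop}\label{votes}
Assume (A), and let $\log M\ge C+(t+o(1))v$ for some $t\in\R$. If $\eps>\Q(t)$, then
\[
\liminf_{d\to\infty}\ \inf_{(F,G)\in\mathcal F(r,\eps)}\Delta_M(F,G)>0 .
\]
\end{prop}

The proof starts from the soft covering lemma of information theory \citep{HV93,Cu13}, whose second-order form was studied by \citet{WH14}. Used directly, it gives the conclusion only for $\eps>4\Q(t)$. A loss of this kind also occurs in the related problem of identification via channels, where \citet{Wa22} and \citet{Liu24} obtain the second-order term when one of the two error probabilities vanishes. To remove the factor $4$, we apply the lossy bound along a path of noisier versions of the data. We then recover the exact constant at the start of the path from an uncertainty principle, which is proved by the method of \citet{Hardy33}.

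\begin{thm}\label{upper}
Assume (A). If $\log(N/d)\ge C+tv$ and $\eps>\Q(t)$, then the power of the level $\alpha$ test based on $T_{n,m}$ converges to one, uniformly over $\mathcal F(r,\eps)$.
\end{thm}

\subsection{Minimax optimality}

The next theorem gives the converse. It applies to all tests, including those that know $\mu$, $\Sigma$ and $r$, and those that do not depend on distances alone.

\begin{thm}\label{lower}
There is an absolute constant $K_0$ with the following property. Assume (A), and suppose that
\[
\log(N/d)\le C+tv-K_0r^6/d^2\qquad\text{and}\qquad\eps<\Q(t).
\]
Then every sequence of tests $\psi_d$ having level $\alpha$ in the standard model satisfies
\[
\limsup_{d\to\infty}\ \inf_{(F,G)\in\mathcal F_0(r,\eps)}\E_{F,G}\,\psi_d\le\alpha .
\]
\end{thm}

The proof uses one fixed spherically symmetric $F$. So, the bound holds even if $F$ is known. The distribution $G$ is built from $k\approx e^{C+tv}$ random signals, which are corrected so that their moments of low order carry no information. Each signal may be sampled almost $d$ times, and these repetitions have to be shown to be undetectable. We insert the signals one at a time and bound the effect of each insertion by $o(1/k)$, using a truncated second moment \citep[see, e.g.,][]{IS03}.

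Fix $\alpha<\beta<1$. Let $n^*$ be the smallest $N$ for which some level $\alpha$ test with $n=m=N$ has power at least $\beta$ throughout $\mathcal F_0(r,\eps)$. Write $z_\eps=\Q^{-1}(\eps)$. The two theorems give our main result.

\begin{cor}\label{main}
Under (A),
\[
-K_0r^6/d^2-o(v)\ \le\ \log n^*-\big(\log d+C+z_\eps v\big)\ \le\ o(v).
\]
In particular, if $r=o(d^{2/5})$, then
\[
n^*=d\exp\{C+z_\eps v+o(v)\}=d\exp\Big\{\frac{r^2}{2}-\frac{r^4}{4d}+z_\eps r+o(r)\Big\},
\]
and if $r^2=o(d)$, then $n^*=d\exp\{(1+o(1))r^2/2\}$. The same statements hold with $\mathcal F(r,\eps)$ in place of $\mathcal F_0(r,\eps)$.
\end{cor}

For example, $r^2=2\gamma\log d$ gives $n^*=d^{1+\gamma+o(1)}$. Thus, polynomially many observations suffice if and only if $r^2=O(\log d)$. To this order, nothing is lost by not knowing $\Sigma$, even when $n^*$ is much smaller than the number of its entries.

\begin{rem}
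Suppose that $\log(n/d)\ge C+tv$ in the standard model. Following \citet{Ya85}, let $\hat F$ be a member of the model that minimizes $\Delta_M(\hat F,F_n)$ up to $1/n$. Lemma \ref{cutoff} gives $\Delta_M(\hat F,F)\to0$ in probability, and Proposition \ref{votes} then gives $\TV(\hat F,F)\le\Q(t)+o_P(1)$. So, for $r=o(d^{2/5})$, the sample size that is necessary to detect a distance $\eps$ is already sufficient to estimate $F$ to within $\eps+o_P(1)$, up to a factor $e^{o(v)}$.
\end{rem}

\subsection{Comparison with ball divergence}

Let $\mathbb B_{uw}$ be the closed ball with center $u$ and radius $\|w-u\|$. The ball divergence is
\[
\Theta^2(F,G)=\iint\{F(\mathbb B_{uw})-G(\mathbb B_{uw})\}^2\,[dF(u)dF(w)+dG(u)dG(w)].
\]
The following proposition shows that Theorem \ref{upper} is far beyond the reach of the condition $N\Theta^2\to\infty$.

\begin{prop}\label{bd}
Let $r\to\infty$ with $r=d^{o(1)}$. There are pairs $(F,G)$ in the standard model such that $\TV(F,G)\to1$ and
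\[
\log\frac1{\Theta^2(F,G)}\ge(1-o(1))\,\frac{r^2\log d}{8\log r}.
\]
For these pairs, $N\Theta^2(F,G)\to\infty$ requires $N$ to exceed every fixed power of $n^*$.
\end{prop}

\section{Behavior for strong signals}

\subsection{Testing in the presence of outliers}

Suppose that an adversary, who knows $F$ and $G$, may inspect the data and replace up to a fraction $\eta_d$ of each sample. This changes $T_{n,m}$ by at most $2\eta_d$. In this setting, the formula of Corollary \ref{main} is exact at every signal-to-noise ratio.

\begin{thm}\label{robust}
Assume (A), and let $\eta_d\to0$ with $\log(1/\eta_d)=o(v)$.
\begin{itemize}
\item[(a)] With $K$ and $\rho$ as in Lemma \ref{cutoff}, the test that rejects when $T_{n,m}>K\rho/\alpha+2\eta_d$ has level $\alpha$ against every adversary. If $\log(N/d)\ge C+tv$ and $\eps>\Q(t)$, its power tends to one, uniformly over $\mathcal F(r,\eps)$ and over adversaries.
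\item[(b)] If $\log(N/d)\le C+tv$ and $\eps<\Q(t)$, the worst-case power of any level $\alpha$ test, over $\mathcal F_0(r,\eps)$ and over adversaries, is at most $\alpha+o(1)$.
\end{itemize}
\end{thm}

\subsection{Testing without outliers}

For clean data, some restriction on $r$ in Corollary \ref{main} is necessary. When the signals are strong, two observations from the same signal can be recognized, and such coincidences can be used for testing.

\begin{thm}\label{strong}
Let $r^2=sd$ with $s>0$ fixed. There is an absolute constant $K$ such that, for all large $d$,
\[
\tfrac23C-o(d)\le\log n^*\le\tfrac23C+Kd .
\]
\end{thm}

The exponent $2/3$ comes from the discrete two-sample problem \citep{Batu13,Va11,CDVV14}. The work needed here is to show that a partition with $e^{C+O(d)}$ cells retains enough of the difference between any two mixtures. By Corollary \ref{main} and Theorem \ref{strong}, the limit points of $(\log n^*)/C$ tend to $1$ as $s\to0$ and to $2/3$ as $s\to\infty$. By Theorem \ref{robust}, for large $s$, tolerating a vanishing fraction of outliers raises the sample size to a power close to $3/2$.

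\section{Concluding remarks}

We have found the minimax sample size of the two-sample problem for arbitrary signals in Gaussian noise, up to the second order in its exponent, together with a distance-based permutation test that attains it. For clean data, this result needs $r=o(d^{2/5})$. At a fixed signal-to-noise ratio, we have only the bounds $C-K_0s^3d-o(d)\le\log n^*\le C+o(d)$ and those of Theorem \ref{strong}. The exact exponent there remains open. A heuristic calculation suggests that, beyond $r\approx d^{2/5}$, our random alternatives can be detected slightly earlier through rare groups of observations whose noise is aligned with a common signal. We have not proved that every alternative can be detected in this way.

It would also be useful to have analogous results for non-Gaussian noise and for $\eps$ tending to zero, and to know what can be achieved by tests that run in polynomial time.

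\begin{thebibliography}{99}\small
\bibitem[Arias-Castro et~al.(2018)]{APS18} Arias-Castro, E., Pelletier, B. and Saligrama, V. (2018). Remember the curse of dimensionality: the case of goodness-of-fit testing in arbitrary dimension. \emph{J. Nonparametr. Stat.}, 30, 448--471.
\bibitem[Banerjee and Ghosh(2025)]{BG25} Banerjee, B. and Ghosh, A. K. (2025). High dimensional behaviour of some two-sample tests based on ball divergence. \emph{Statist. Sinica}, 35, 1369--1390. Preprint on arXiv, December 2022.
\bibitem[Baringhaus and Franz(2004)]{BF04} Baringhaus, L. and Franz, C. (2004). On a new multivariate two-sample test. \emph{J. Multivariate Anal.}, 88, 190--206.
\bibitem[Batu et~al.(2013)]{Batu13} Batu, T., Fortnow, L., Rubinfeld, R., Smith, W. D. and White, P. (2013). Testing closeness of discrete distributions. \emph{J. ACM}, 60, Article 4.
\bibitem[Baum and Haussler(1989)]{BH89} Baum, E. B. and Haussler, D. (1989). What size net gives valid generalization? \emph{Neural Comput.}, 1, 151--160.
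\bibitem[Bickel(1969)]{Bi69} Bickel, P. J. (1969). A distribution free version of the Smirnov two sample test in the $p$-variate case. \emph{Ann. Math. Statist.}, 40, 1--23.
\bibitem[Chan et~al.(2014)]{CDVV14} Chan, S.-O., Diakonikolas, I., Valiant, G. and Valiant, P. (2014). Optimal algorithms for testing closeness of discrete distributions. In \emph{Proc. SODA}.
\bibitem[Cuff(2013)]{Cu13} Cuff, P. (2013). Distributed channel synthesis. \emph{IEEE Trans. Inform. Theory}, 59, 7071--7096.
\bibitem[Diakonikolas et~al.(2017)]{DKS17} Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In \emph{Proc. FOCS}.
\bibitem[Doss et~al.(2023)]{DWYZ23} Doss, N., Wu, Y., Yang, P. and Zhou, H. H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.}, 51, 62--95.
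\bibitem[Friedman and Rafsky(1979)]{FR79} Friedman, J. H. and Rafsky, L. C. (1979). Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests. \emph{Ann. Statist.}, 7, 697--717.
\bibitem[Gao and Shao(2023)]{GS23} Gao, H. and Shao, X. (2023). Two sample testing in high dimension via maximum mean discrepancy. \emph{J. Mach. Learn. Res.}, 24.
\bibitem[Goldfeld et~al.(2020)]{GGNP20} Goldfeld, Z., Greenewald, K., Niles-Weed, J. and Polyanskiy, Y. (2020). Convergence of smoothed empirical measures with applications to entropy estimation. \emph{IEEE Trans. Inform. Theory}, 66, 4368--4391.
\bibitem[Gretton et~al.(2012)]{Gr12} Gretton, A., Borgwardt, K. M., Rasch, M. J., Sch\"olkopf, B. and Smola, A. (2012). A kernel two-sample test. \emph{J. Mach. Learn. Res.}, 13, 723--773.
\bibitem[Han and Verd\'u(1993)]{HV93} Han, T. S. and Verd\'u, S. (1993). Approximation theory of output statistics. \emph{IEEE Trans. Inform. Theory}, 39, 752--772.
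\bibitem[Hardy(1933)]{Hardy33} Hardy, G. H. (1933). A theorem concerning Fourier transforms. \emph{J. London Math. Soc.}, 8, 227--231.
\bibitem[Hayashi(2009)]{Ha09} Hayashi, M. (2009). Information spectrum approach to second-order coding rate in channel coding. \emph{IEEE Trans. Inform. Theory}, 55, 4947--4966.
\bibitem[Ingster and Suslina(2003)]{IS03} Ingster, Y. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\bibitem[Jia et~al.(2023)]{JPW23} Jia, Z., Polyanskiy, Y. and Wu, Y. (2023). Entropic characterization of optimal rates for learning Gaussian mixtures. In \emph{Proc. COLT}.
\bibitem[Liu et~al.(2024)]{Liu24} Liu, Z., Li, Y., Zhang, H., Wang, J., Yan, G. and Ma, Z. (2024). Second-order identification capacity of AWGN channels. arXiv:2404.13685.
\bibitem[Pan et~al.(2018)]{Pan18} Pan, W., Tian, Y., Wang, X. and Zhang, H. (2018). Ball divergence: nonparametric two sample test. \emph{Ann. Statist.}, 46, 1109--1137.
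\bibitem[Polyanskiy et~al.(2010)]{PPV10} Polyanskiy, Y., Poor, H. V. and Verd\'u, S. (2010). Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory}, 56, 2307--2359.
\bibitem[Rahimi and Recht(2007)]{RR07} Rahimi, A. and Recht, B. (2007). Random features for large-scale kernel machines. In \emph{Proc. NIPS}.
\bibitem[Romanov et~al.(2022)]{RBO22} Romanov, E., Bendory, T. and Ordentlich, O. (2022). On the role of channel capacity in learning Gaussian mixture models. In \emph{Proc. COLT}.
\bibitem[Saha and Guntuboyina(2020)]{SG20} Saha, S. and Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. \emph{Ann. Statist.}, 48, 738--762.
\bibitem[Shannon(1959)]{Sh59} Shannon, C. E. (1959). Probability of error for optimal codes in a Gaussian channel. \emph{Bell System Tech. J.}, 38, 611--656.
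\bibitem[Valiant(2011)]{Va11} Valiant, P. (2011). Testing symmetric properties of distributions. \emph{SIAM J. Comput.}, 40, 1927--1968.
\bibitem[van der Vaart and Wellner(1996)]{VW96} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem[Vershynin(2018)]{Ve18} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem[Watanabe(2022)]{Wa22} Watanabe, S. (2022). Minimax converse for identification via channels. \emph{IEEE Trans. Inform. Theory}, 68, 25--34.
\bibitem[Watanabe and Hayashi(2014)]{WH14} Watanabe, S. and Hayashi, M. (2014). Strong converse and second-order asymptotics of channel resolvability. arXiv:1404.5507.
\bibitem[Yan and Zhang(2023)]{YZ23} Yan, J. and Zhang, X. (2023). Kernel two-sample tests in high dimensions: interplay between moment discrepancy and dimension-and-sample orders. \emph{Biometrika}, 110, 411--430.
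\bibitem[Yatracos(1985)]{Ya85} Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13, 768--774.
\end{thebibliography}

\section*{Appendix: Proofs and mathematical details}

We write $\varphi_a$ for the density of $\mathcal N_d(a,I)$, $\varphi=\varphi_0$, and $\phi$ for the univariate standard normal density. Distributions are identified with their densities. Inequalities are asserted for all large $d$.

\begin{proof}[\bf Proof of Lemma \ref{cutoff}]
A ball is a half-space in the variables $(x,\|x\|^2)$. So, every set in $\mathcal A_M$ is computed by a network of $M+1$ linear threshold units with $M(d+3)+1$ weights. A network with $u$ units and $w$ weights has VC dimension at most $2w\log_2(eu)$ \citep{BH89}, which here is at most $KMd\log(2M)$. Over a class of VC dimension $w$, the expected maximal deviation of the empirical measure of $n$ independent observations is at most $K\sqrt{w/n}$ \citep[Theorem 8.3.23]{Ve18}. This proves the first claim.

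Given the pooled sample, each permuted sample is drawn from it without replacement. By Hoeffding's comparison inequality \citep[Proposition A.1.9]{VW96}, its expected maximal deviation from the pooled empirical measure is at most that for sampling with replacement. Hence the permuted statistic has conditional mean at most $K\rho$, and Markov's inequality gives the second claim.
\end{proof}

Define $\Delta_M^h$ in the same way as $\Delta_M$, with open half-spaces in place of balls. An open half-space is an increasing union of closed balls, so $\Delta_M\ge\Delta_M^h$ by bounded convergence. Both $\Delta_M^h$ and $\TV$ are invariant under invertible affine maps. Also, adding the same independent noise to $F$ and $G$ cannot increase $\Delta_M^h$, because the class of sets is invariant under translation.

\begin{lemmaA}\label{soft}
Assume (A), and let $\log M\ge C+(t+o(1))v$. Uniformly over pairs in the standard model,
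\[
\TV(F,G)\le\Delta_M^h(F,G)+4\Q(t)+o(1).
\]
\end{lemmaA}

\begin{proof}[\bf Proof]
Let $\gamma$ be the density of $\mathcal N_d(0,(1+s)I)$. For $\|a\|\le r$,
\[
\log\frac{\varphi_a}{\gamma}(a+Z)=C+\frac{\|a\|^2-r^2+2\ip aZ-s(\|Z\|^2-d)}{2(1+s)} .
\]
Write $a=\|a\|u$ with $\|u\|=1$. On the event $\ip uZ\ge-r/2$, whose probability tends to one, the right side does not decrease when $a$ is replaced by $ru$. For $a=ru$, it has mean $C$ and variance $V$, and it is asymptotically normal. Put $k=\lfloor M/(4r^3+6)\rfloor$ and $\Gamma=k/r$. Then $\log\Gamma\ge C+(t+o(1))v$, and hence
\[
p:=\sup_{\|a\|\le r}\int\varphi_a\one\{\varphi_a>\Gamma\gamma\}\le\Q(t)+o(1).
\]
Draw $a_1,\ldots,a_k$ independently from the signal distribution of $F$. Split each $\varphi_{a_j}$ according to whether it exceeds $\Gamma\gamma$. The part below $\Gamma\gamma$ has pointwise second moment at most $\Gamma\gamma F$. So,
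\[
\E\Big\|\frac1k\sum_j\varphi_{a_j}-F\Big\|_1\le2p+\int\sqrt{\Gamma\gamma F/k}\le2p+r^{-1/2}.
\]
Fix $a_1,\ldots,a_k$ for which this bound holds.

We have $\varphi_a(x)=\varphi(x)e^{\|a\|^2/2}e^y$ with $y=\ip ax-\|a\|^2$, and $y\sim\mathcal N(0,\|a\|^2)$ under $\varphi_a$. Replace $e^y$ by $e^{(\lceil ry\rceil-1)/r}\one\{-r^2<y\le r^2\}$. This changes $\varphi_a$ by at most $1/r+2\Q(r)$ in $L^1$. The new function of $x$ is a constant plus a linear combination of at most $2r^3+3$ indicators of open half-spaces. In this way, we get $\tilde F$ with $\|\tilde F-F\|_1\le2p+o(1)$, and similarly $\tilde G$.

After cancelling the common factor $\varphi$, the set $A=\{\tilde F>\tilde G\}$ is a vote of at most $M$ half-spaces. Where $A$ and $\{F>G\}$ disagree, $|F-G|\le|(\tilde F-\tilde G)-(F-G)|$. Therefore, $F(A)-G(A)\ge\TV(F,G)-4p-o(1)$.
\end{proof}

\begin{lemmaA}\label{hardy}
Let $b:\R\to[-1,1]$ be measurable and $h(\tau)=\int b(u)\phi(u-\tau)\,du$. If $|h(\tau)|\le4\Q(t+\tau)$ for all $\tau\ge0$, then $|h(0)|\le\Q(t)$.
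\end{lemmaA}

\begin{proof}[\bf Proof]
It suffices to show that $b=0$ almost everywhere on $(-t,\infty)$. Consider the entire function
\[
I(z)=\int_0^\infty b(w-t)e^{zw-w^2/2}\,dw .
\]
It satisfies $|I(x+iy)|\le\sqrt{2\pi}\,e^{\max(x,0)^2/2}$. For $z=t+\tau$ with $\tau\ge0$,
\[
|\phi(z)I(z)|=\Big|h(\tau)-\int_{-\infty}^{-t}b(u)\phi(u-\tau)\,du\Big|\le5\Q(z).
\]
Since $\Q/\phi$ is bounded on $[t,\infty)$, there is $B\ge\sqrt{2\pi}$ such that $|I|\le B$ on the real axis and on the closed left half-plane.

For $\delta>0$, consider $I(z)e^{i\delta z^2}$ in the first quadrant, where its modulus is $|I(z)|e^{-2\delta xy}$. This is at most $B$ when $y\ge x/(4\delta)$ and when $y=0$. The sector $0\le y\le x/(4\delta)$ has opening less than $\pi/2$, and the function has order at most $2$. By the Phragm\'en--Lindel\"of theorem, the bound $B$ holds in this sector too. Letting $\delta\to0$ and using $I(\bar z)=\overline{I(z)}$, we find that $I$ is bounded, and hence constant. It tends to zero along the negative real axis, so $I=0$. Uniqueness of Fourier transforms gives the claim.
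\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{votes}]
By affine invariance, it suffices to bound $\Delta_M^h$ from below in the standard model. Suppose that $\TV(F,G)\ge\eps$ and $\Delta_M^h(F,G)\to0$ along a subsequence. Let $B=\{F>G\}$ and $\kappa=(1+s/2)^{1/2}$. For a fixed $\tau\ge0$, put
\[
c_\tau=1-\frac{\tau}{\kappa r},\qquad\sigma_\tau=1+\frac{\tau r}{2\kappa d}.
\]
Let $F^\tau$ be the law of $c_\tau X+(\sigma_\tau^2-c_\tau^2)^{1/2}Z'$, where $X\sim F$ and $Z'\sim\mathcal N_d(0,I)$ are independent. Define $G^\tau$ similarly. These are mixtures of $\mathcal N_d(c_\tau a,\sigma_\tau^2I)$ over the signal $a$. After division by $\sigma_\tau$, they belong to the standard model with radius
\[
r_\tau=rc_\tau/\sigma_\tau=r-\kappa\tau+O(1/r).
\]
As a function of $r$, the capacity has derivative $r/(1+s)=v/\kappa$ and a bounded second derivative. So, the radius $r_\tau$ has capacity $C-\tau v+O(1)$ and dispersion $(1+o(1))V$. Since $\Delta_M^h(F^\tau,G^\tau)\le\Delta_M^h(F,G)\to0$, Lemma \ref{soft} gives
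\begin{equation}\label{path}
|F^\tau(B)-G^\tau(B)|\le4\Q(t+\tau)+o(1).
\end{equation}

We next identify the limit of the left side. Uniformly in $\|a\|\le r$, a Taylor expansion shows that the log-likelihood ratio of $\mathcal N_d(c_\tau a,\sigma_\tau^2I)$ to $\mathcal N_d(a,I)$, evaluated at $a+Z$, is $\tau\xi_a-\tau^2J_a/2+o_P(1)$, where
\[
\xi_a=\frac1\kappa\Big\{\frac{r(\|Z\|^2-d)}{2d}-\frac{\ip aZ}{r}\Big\},\qquad J_a=\mathrm{Var}(\xi_a)=\frac{s/2+\|a\|^2/r^2}{\kappa^2}\le1 .
\]
Let $\zeta_a$ be the sum of $\xi_a$ and an independent $\mathcal N(0,1-J_a)$ variable. Uniformly in $a$, $\zeta_a$ converges in law to $\mathcal N(0,1)$, and each of its exponential moments is eventually bounded. Hence $e^{\tau\xi_a-\tau^2J_a/2}$ is uniformly integrable with mean tending to one. The likelihood ratio has mean one, so the difference of the two tends to zero in $L^1$. Averaging over the signal, we get
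\[
F^\tau(B)=\E\big[\one_B(S+Z)\,e^{\tau\zeta_S-\tau^2/2}\big]+o(1).
\]
The measure $\P(S+Z\in B,\ \zeta_S\in\cdot\,)$ does not depend on $\tau$ and is dominated by the law of $\zeta_S$. Along a further subsequence, it converges weakly to a measure with density $b_1\phi$, where $0\le b_1\le1$. Then $F^\tau(B)\to\int b_1(u)\phi(u-\tau)\,du$ for every $\tau\ge0$. The same holds for $G$ with some $b_2$.

By \eqref{path}, $b=b_1-b_2$ satisfies the hypothesis of Lemma \ref{hardy}. This gives $\eps\le h(0)\le\Q(t)$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}]
The function $x-2\log x$ is eventually increasing, and $\log(C+tv)=o(v)$. So, \eqref{M} gives $\log M\ge C+(t+o(1))v$. By Proposition \ref{votes}, $\Delta_M(F,G)$ is bounded away from zero on $\mathcal F(r,\eps)$. Since $\rho\to0$, the result follows from Lemma \ref{cutoff}.
\end{proof}

Let $\sigma$ denote the uniform distribution on the sphere of radius $r$, and let $q=\int\varphi_a\,d\sigma(a)$. The next lemma is the cone argument of \citet{Sh59}.

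\begin{lemmaA}\label{cone}
Assume (A), and let $k\le e^{C+tv}$. If $\|b_1\|=\cdots=\|b_k\|=r$ and $G$ is any mixture of the densities $\varphi_{\pm b_j}$, then $\TV(G,q)\ge\Q(t)-o(1)$, uniformly in these choices.
\end{lemmaA}

\begin{proof}[\bf Proof]
Let $W_b(x)=-\frac{d-1}2\log\sin^2\angle(b,x)$. Under $q$, the squared sine has the $\mathrm{Beta}(\frac{d-1}2,\frac12)$ distribution, whose distribution function at $y$ is at most $y^{(d-1)/2}$. So, $q(W_b\ge w)\le e^{-w}$. Under $\varphi_{\pm b}$, with independent $Z_1\sim\mathcal N(0,1)$ and $\chi^2_{d-1}$, the variable $W_b$ is distributed as
\[
\frac{d-1}2\log\Big(1+\frac{(r+Z_1)^2}{\chi^2_{d-1}}\Big)=C+\frac{rZ_1-s(\chi^2_{d-1}-d)/2}{1+s}+O_P(1).
\]
Hence $(W_b-C)/v$ is asymptotically standard normal. For $t'>t$, the set $\bigcup_j\{W_{b_j}\ge C+t'v\}$ has probability at most $e^{-(t'-t)v}$ under $q$, and at least $\Q(t')-o(1)$ under $G$. Now let $t'\downarrow t$.
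\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
We take $K_0=10^8$ and assume, by symmetry, that $N=m$. Since $m\ge1$ and $C\le r^2/2$, the hypothesis gives $K_0s^2\le1/2+o(1)+(\log d)/r^2$. Considering $r^2\ge\sqrt d$ and $r^2<\sqrt d$ separately, we see that $K_0s^2\le2/3$. In particular, $s\le10^{-4}$.

Choose $t'>t$ and $0<\eta<1/4$ such that $(1-2\eta)(\Q(t')-\eta)>\eps$. Put
\[
k=\lfloor e^{C+t'v}\rfloor,\qquad\omega=\frac{r^4}{d},\qquad m'=rm,\qquad\lambda=\frac{(1-2\eta)m'}{k},\qquad\Lambda=\delta r+\frac{K_0r^6}{d^2},
\]
where $\delta=(t'-t)/2$. Then
\begin{equation}\label{par}
\lambda\le de^{-\Lambda},\qquad0.45r^2\le\log k\le0.55r^2,\qquad\log k\ge\frac{r^2}2-\frac\omega4-O(r).
\end{equation}

\medskip\noindent\emph{Step 1: the random alternative.}
Let $L=0$ if $\omega\le\sqrt r$, and $L=2\lceil15\omega\rceil$ otherwise. Let $\Upsilon(b)\in\R^D$ list an $L^2(\sigma)$-orthonormal basis of the spherical harmonics of degrees $2,4,\ldots,L$, with $D=0$ if $L=0$. By rotation invariance, $\|\Upsilon(b)\|^2=D$ for all $b$. Since $L\le32s^2d$ and $s\le10^{-4}$, we have $D\le\binom{d+L}{L}\le e^{r^2/5}$. Hence $(1+D)^2=o(k)$.

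For $\|b\|=r$, define the signed measure
\[
\pi_b=\tfrac12(\delta_b+\delta_{-b})-\big(1+\ip{\Upsilon(b)}{\Upsilon(\cdot)}\big)\sigma ,
\]
where $\delta_b$ is the point mass at $b$. It annihilates all odd functions and all polynomials of degree at most $L$. Put $g_b=\pi_b*\varphi$ and $f_b=(\varphi_b+\varphi_{-b})/2$. Then
\begin{equation}\label{g}
\int g_b(x)\,dx=0,\qquad\int g_b(x)\,d\sigma(b)=0,\qquad|g_b-f_b|\le(1+D)q .
\end{equation}
Let $b_1,\ldots,b_k$ be independent with law $\sigma$. Let $J$ be the first $j$ such that $\sqrt D\,\|\sum_{l\le j}\Upsilon(b_l)\|>\eta k/4$, with $J=\infty$ if there is none. Kolmogorov's maximal inequality gives $\P(J\le k)\le16D^2/(\eta^2k)\to0$. For $0\le j\le k$, set
\[
P_j=\eta\delta_0+(1-\eta)\sigma+\frac{1-2\eta}{k}\sum_{l\le\min(j,J)}\pi_{b_l}.
\]
The coefficient of $\sigma$ in $P_j$ is everywhere at least $\eta-\eta/4-D/k\ge\eta/2$. So, $P_j$ is a probability measure on the ball of radius $r$, and $P_j\ge\eta\delta_0+\eta\sigma/2$.

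Take $F=P_0*\varphi$, which is not random, and $G=P_k*\varphi$. On the event $J>k$, the function $(G-F)/(1-2\eta)$ differs from $k^{-1}\sum_jf_{b_j}-q$ by at most $\eta/4$ in $L^1$. By Lemma \ref{cone}, $(F,G)\in\mathcal F_0(r,\eps)$ on this event.

\medskip\noindent\emph{Step 2: reduction to one signal.}
Let $\Poi(\nu)$ denote the law of the Poisson process with intensity $\nu$, and put $\nu=m'\eta(\varphi+q/2)$. By \eqref{g}, $\nu+\lambda g_b\ge0$. Condition on $b_1,\ldots,b_{j-1}$. The intensity $m'P_{j-1}*\varphi$ equals $\nu+\nu'$ for some $\nu'\ge0$. The next intensity $m'P_j*\varphi$ is either the same or equal to $\nu+\lambda g_{b_j}+\nu'$, and which case occurs is determined by $b_1,\ldots,b_{j-1}$. Superposing an independent process with intensity $\nu'$ cannot increase the total variation distance. Summing over $j$, we get
\begin{equation}\label{hybrid}
\TV\big(\E\,\Poi(m'G),\Poi(m'F)\big)\le k\,\TV\Big(\int\Poi(\nu+\lambda g_b)\,d\sigma(b),\ \Poi(\nu)\Big).
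\end{equation}
We shall prove that the last distance is $o(1/k)$. Let $\E_0$ denote expectation under $\Poi(\nu)$. The likelihood ratio of $\Poi(\nu+\lambda g_b)$ is $\mathcal L_b=\prod_x\{1+\lambda g_b(x)/\nu(x)\}$, the product being over the points of the process. It satisfies
\[
\E_0\mathcal L_b\mathcal L_{b'}=e^{H(b,b')},\qquad H(b,b')=\lambda^2\int g_bg_{b'}/\nu .
\]

\medskip\noindent\emph{Step 3: moments of $H$.}
Write $\preceq$ for the positive semidefinite order on kernels, and let
\[
H_L(b,b')=\sum_{i>L,\ i\text{ even}}\ip b{b'}^i/i! .
\]
Since $\int\varphi_a\varphi_{a'}/\varphi=e^{\ip a{a'}}$, we have $\int g_bg_{b'}/\varphi=\iint H_L\,d\pi_b\,d\pi_{b'}$. The kernel $H_L$ is positive semidefinite, even and rotation invariant. So, it is diagonal in the spherical harmonics of even degree, with nonnegative eigenvalues. The double integral just deletes its components of degree at most $L$. As $\nu\ge m'\eta\varphi$, it follows that
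\[
0\preceq H\preceq\frac{\lambda}{\eta k}H_L .
\]
By the Schur product theorem, this order is preserved by pointwise powers. Thus, for independent $b,b'\sim\sigma$ and every integer $j\ge1$,
\begin{equation}\label{schur}
0\le\E H^j\le\Big(\frac{\lambda}{\eta k}\Big)^j\E H_L^j .
\end{equation}
Also, $\E H=0$ by \eqref{g}.

The even moments of $\ip b{b'}$ are at most those of $U\sim\mathcal N(0,\omega)$. Each $H_L^j$ is an even power series with nonnegative coefficients, so we may replace $\ip b{b'}$ by $U$ in upper bounds. From $\cosh U-1\le U^2e^{|U|}/2$ and the Cauchy--Schwarz inequality, we get $\|H_L\|_j\le3j\omega e^{j\omega}$. Therefore,
\begin{equation}\label{mom}
\E H^j\le\Big(\frac{j\zeta e^{j\omega}}{k}\Big)^j,\qquad\text{where }\ \zeta=\frac{3\lambda\omega}{\eta}\le\frac{3r^4e^{-\Lambda}}{\eta}\to0 .
\end{equation}

For $j=2$, we need a better bound. If $L=0$, then $\lambda\|H_L\|_2\le6r^4e^{2\sqrt r-\delta r}\to0$. If $L>0$, then $\|U^i\|_2\le(i\omega)^{i/2}$ and $L\ge4e^2\omega$ give
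\[
\|H_L\|_2\le\sum_{i>L}(e^2\omega/i)^{i/2}\le1 .
\]
In this case $d<r^{7/2}$, so $\lambda\to0$. In both cases, \eqref{schur} gives $\E H^2=o(k^{-2})$.

Let $p$ be the largest even integer not exceeding $1/(8s)$. Then $pr^2\ge d/9$ and $p\omega\le r^2/8\le(\log k)/3$. By \eqref{par} and \eqref{mom},
\begin{equation}\label{tail}
\P(|H|>p)\le(e^{p\omega}/k)^p\le e^{-d/30}.
\end{equation}
For every real $h$, we have
\[
e^h\one\{|h|\le p\}\le\sum_{j<p}\frac{h^j}{j!}+\Big(\frac{e^2h}{p}\Big)^p .
\]
For $|h|\le p$, this is Taylor's theorem. For $|h|>p$, it holds because the sum is at most $(eh/p)^p$ in absolute value. For $3\le j\le p$, we also have $j^2\omega\le3(j-2)p\omega\le(j-2)\log k$. Hence
\begin{equation}\label{bulk}
\E\big[e^H\one\{|H|\le p\}\big]\le1+\tfrac12\E H^2+k^{-2}\sum_{j\ge3}(e^2\zeta)^j=1+o(k^{-2}).
\end{equation}

\medskip\noindent\emph{Step 4: truncation.}
Let $\vartheta=\sqrt\Lambda/r$, so that $1/r\le\vartheta\le1$. With $y=\lambda g_b/\nu\ge-1$, we have
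\[
\log\E_0\mathcal L_b^{1+\vartheta}=\int\Psi(y)\,\nu,\qquad\Psi(y)=(1+y)^{1+\vartheta}-1-(1+\vartheta)y\le4\min\{y^2,|y|^{1+\vartheta}\}.
\]
Write $y=y_1+y_2$ with $y_1=\lambda f_b/\nu$. Then $\Psi(y)\le16(y_1^{1+\vartheta}+y_2^2)$. By \eqref{g},
\[
\int y_2^2\,\nu\le\frac{2\lambda(1+D)^2}{\eta k}=o(\lambda).
\]
By convexity and \eqref{par},
\[
\int y_1^{1+\vartheta}\nu\le\frac{\lambda}{(\eta k)^{\vartheta}}\int\frac{f_b^{1+\vartheta}}{\varphi^{\vartheta}}\le\frac{\lambda e^{\vartheta(1+\vartheta)r^2/2}}{(\eta k)^{\vartheta}}\le\frac\lambda\eta\exp\Big\{\frac\Lambda2+\frac{\vartheta\omega}4+O(\sqrt\Lambda)\Big\}\le\lambda e^{3\Lambda/4}.
\]
In the last step, we used $\vartheta\omega\le\Lambda/\sqrt{K_0}$. So, $\log\E_0\mathcal L_b^{1+\vartheta}\le32de^{-\Lambda/4}=o(\vartheta d)$. Since $\vartheta d\ge\sqrt{K_0}\,r^2$, Markov's inequality gives
\[
\iota:=\E_0\big[\mathcal L_b\one\{\mathcal L_b>e^{d/60}\}\big]\le e^{-\vartheta d/120}\le e^{-2r^2}=o(k^{-2}).
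\]
By rotation invariance, $\iota$ does not depend on $b$.

\medskip\noindent\emph{Step 5: conclusion.}
Let $\tilde{\mathcal L}=\int\mathcal L_b\one\{\mathcal L_b\le e^{d/60}\}\,d\sigma(b)$, which has mean $1-\iota$. The expected product of the truncated likelihood ratios at $b$ and $b'$ is at most $e^{H(b,b')}$, and also at most $e^{d/60}$. Use the first bound when $|H|\le p$ and the second otherwise. Since $k^2\le e^{1.1sd}$, \eqref{tail} and \eqref{bulk} give
\[
\E_0\tilde{\mathcal L}^2\le1+o(k^{-2})+e^{-d/60}=1+o(k^{-2}).
\]
Thus $\E_0(\tilde{\mathcal L}-1)^2=o(k^{-2})$, and the distance on the right of \eqref{hybrid} is at most $\iota+\E_0|\tilde{\mathcal L}-1|=o(1/k)$.

A Poisson process with total intensity $m'=rm$ has at least $m$ points with probability tending to one, and $m$ of them chosen at random form an independent sample. Hence $\TV(\E\,G^{\otimes m},F^{\otimes m})\to0$. The first sample has law $F^{\otimes n}$ under both hypotheses. So, the power of a level $\alpha$ test, averaged over $G$, is at most $\alpha+o(1)$. Since $(F,G)\in\mathcal F_0(r,\eps)$ with probability tending to one, the theorem follows.
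\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{main}]
Apply Theorem \ref{upper} with $t>z_\eps$ and Theorem \ref{lower} with $t<z_\eps$, and let $t\to z_\eps$. For the explicit forms, use $C=r^2/2-r^4/(4d)+O(r^6/d^2)$, and note that $v/r\to1$ when $s\to0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{bd}]
Let $h^2=8\log r$ and $k=\lfloor r^2/h^2\rfloor$. Let $S$ and $S'$ be uniform on the points of $\{-h,h\}^k\times\{0\}^{d-k}$ having an even and an odd number of negative coordinates, respectively. Comparing the parity of the signs of the first $k$ coordinates gives $\TV(F,G)\ge1-2k\Q(h)\to1$.

Fix a ball $\mathbb B$ with center $u$ and radius $R$. Let $\Xi(\ell)$ be the probability that a chi-square variable with $d$ degrees of freedom and noncentrality $\ell$ is at most $R^2$. For a signal $a$, the ball has probability $\Xi(kh^2+\|u\|^2-2\ip au)$. Writing the alternating sum over signals as an integral over $[-h,h]^k$, we get
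\[
|F(\mathbb B)-G(\mathbb B)|\le2(2h)^k\prod_{i\le k}|u_i|\ \sup_{\ell\ge0}|\Xi^{(k)}(\ell)| .
\]
The characteristic function of that variable is $(1-2iy)^{-d/2}\exp\{i\ell y/(1-2iy)\}$. So, the inversion formula gives
\[
|\Xi^{(k)}(\ell)|\le\frac1\pi\int_0^\infty y^{k-1}(1+4y^2)^{-d/4}\,dy\le(Kk/d)^{k/2}.
\]
Under both $F$ and $G$, the mean of $\prod_{i\le k}u_i^2$ is $(1+h^2)^k$. Hence $\Theta^2(F,G)\le(Kh^4k/d)^k$, and $h^4k=d^{o(1)}$ gives the stated bound. Finally, $r^2\log d/\log r$ is of larger order than both $\log d$ and $r^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{robust}]
Part (a) follows from Lemma \ref{cutoff} and Proposition \ref{votes}, as in the proof of Theorem \ref{upper}, since the adversary changes $T_{n,m}$ by at most $2\eta_d$.

For part (b), let $N=m$ and choose $t'>t$ with $\Q(t')>\eps$. If $r\le d^{1/4}$, then $r^6/d^2\to0$, and Theorem \ref{lower} with $t'$ in place of $t$ applies without any outliers. So, assume that $r>d^{1/4}$, in which case $\log d=o(v)$. Let $k=\lfloor e^{C+t'v}\rfloor$, $F=q$ and $G=k^{-1}\sum_j\varphi_{b_j}$, where the $b_j$ are independent with law $\sigma$. By Lemma \ref{cone}, $(F,G)\in\mathcal F_0(r,\eps)$.

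The adversary draws the mixture index of each $Y_i$ from its conditional distribution given $Y_i$. It then replaces every observation whose index has occurred earlier by a fresh draw from $q$. Averaged over the $b_j$, the resulting sample has law exactly $q^{\otimes m}$. The expected number of replacements is at most $m^2/k$. So, the budget $\eta_dm$ is exceeded with probability at most $m/(\eta_dk)\to0$, and the adversary does nothing in that case. The average power is therefore at most $\alpha+o(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{strong}]
\emph{Lower bound.} By the Gaussian channel coding theorem \citep{Sh59}, there are $k=e^{C-o(d)}$ signals $b_j$ of norm at most $r$ and disjoint sets $B_j$ such that $\min_j\varphi_{b_j}(B_j)\to1$. For distributions $P$ and $P'$ on these signals, $\TV(P*\varphi,P'*\varphi)\ge\TV(P,P')-o(1)$. The noise can be simulated, so it suffices to treat noiseless observations on $k$ points. We use the construction with heavy and light points from \citet{Batu13} and \citet{Va11}.

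Choose $\eta>0$ with $1/(1+\eta)>\eps$, and put $a=k^{-1/3}/\log k$. Give each point, independently, a pair of weights. With probability $\eta a$, the pair is $(1,1)$. Otherwise, it is $(a,a)$ under the null hypothesis, and it is $(2a,0)$ or $(0,2a)$ with equal probabilities under the alternative. Let $P$ and $P'$ be the normalized weights. Both total weights are $(1+\eta+o_P(1))ka$, and under the alternative, $\TV(P,P')\to1/(1+\eta)$ in probability.

At each point, observe two independent Poisson counts with these weights as means. The probabilities of the counts $(i,j)$ under the two hypotheses agree when $i+j\le1$. Otherwise, they differ by at most $(2a)^{i+j}/(i!j!)$, while the null probability is at least $\eta ae^{-2}/(i!j!)$. So, the chi-square divergence for one point is $O(a^3)$. Since $ka^3\to0$, the joint laws of all counts merge in total variation. With probability tending to one, the counts supply $ka/2$ independent observations from each of $P$ and $P'$. Hence $n^*\ge ka/2=e^{2C/3-o(d)}$.

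\medskip\noindent\emph{Upper bound.} Let $F=P*\varphi$ and $G=P'*\varphi$ be at distance at least $\eps$. For $z$ in the sector $\Omega=\{|\arg z|<\pi/3\}$, put
\[
\varphi^{(z)}(x)=(2\pi z)^{-d/2}e^{-\|x\|^2/(2z)},\qquad u(z)=\|\varphi^{(z)}*(P-P')\|_1 .
\]
Since $\|\varphi^{(z)}\|_1=(|z|/\mathrm{Re}\,z)^{d/2}\le2^{d/2}$, we have $u\le2^{1+d/2}$ on $\Omega$. By the semigroup property, $u\le2^{d/2}u(2)$ on the closure of $2+\Omega$. The function $\log u$ is subharmonic and bounded above. Apply the two-constants theorem in the part of $\Omega$ outside this closure. It gives
\[
2\eps\le u(1)\le2^{1+d/2}u(2)^{\theta},
\]
where the harmonic measure $\theta>0$ of the boundary of $2+\Omega$, seen from $1$, is an absolute constant. Hence $u(2)\ge e^{-K_1d}$. Here and below, $K_1,K_2,K_3$ are absolute constants.

We now use random binning, as in \citet{RR07}. Let $h_1,\ldots,h_d$ be independent $\chi_3$ variables. Partition $\R^d$ by a grid of boxes with sides $2h_1,\ldots,2h_d$, shifted uniformly at random. Given $h$, the mean of $\sum_{\rm cells}|F({\rm cell})-G({\rm cell})|$ is the $L^1$ norm of the convolution of $F-G$ with the uniform density on $\prod_i[-h_i,h_i]$. The average of this density over $h$ is $\varphi$. So, the overall mean is at least $\|\varphi*(F-G)\|_1=u(2)$.

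Merge all cells that miss the centered ball of radius $R=r+K_2\sqrt d$. For large enough $K_2$, this reduces the sum by at most $e^{-K_1d}/2$. The number of remaining cells is at most
\[
1+(2\pi e/d)^{d/2}(R+2\|h\|)^d\Big/\prod_i(2h_i).
\]
Since $\E h_i^{-2}=1$ and $\E\|h\|^{2d}\le(5d)^d$, the Cauchy--Schwarz inequality bounds its mean by $e^{C+K_3d}$. So, with probability at least $e^{-K_1d}/16$, the partition has at most $16e^{C+(K_1+K_3)d}$ cells, and the $L^1$ distance between the cell probabilities is at least $e^{-K_1d}/4$.

For two distributions on $\ell$ points, \citet{CDVV14} give a test of equality against $L^1$ distance $\delta$ that has error probabilities at most $1/3$ and uses $K\max\{\ell^{2/3}\delta^{-4/3},\ell^{1/2}\delta^{-2}\}$ observations. A majority vote over $O(d)$ repetitions reduces the errors to $e^{-3K_1d}$. Draw $\lceil e^{2K_1d}\rceil$ independent partitions, discard those with too many cells, and apply this test to each of the others with fresh data. Reject $H_0$ if any of these tests rejects. Both error probabilities tend to zero, and the total sample size is at most $e^{2C/3+Kd}$.
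\end{proof}

\end{document}
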